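\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\mR}{\mathcal R}
\newcommand{\mF}{\mathcal F}
\newcommand{\mD}{\mathcal D}
\newcommand{\mA}{\mathcal A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^m+V$ on $\R^n$, where $m>1$ is an integer and $n>2m$. We give
a short proof of the theorem of Erdo\u{g}an and Green that the wave operators
for $H$ are bounded on $L^p(\R^n)$. A single argument covers all
$1\le p\le\infty$, both parities of $n$ and all energies, and it needs less
decay of $V$. The Born terms are estimated by induction, and the entire tail of
the series is reduced to the first Born term. We also correct an exponent in the
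statement of the theorem.
\end{abstract}

\title[Wave operators for higher order Schr\"odinger operators]
{A short proof of the $L^p$-continuity of wave operators for higher order
Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix integers $m>1$ and $n>2m$, and let $V$ be a real, decaying function on
$\R^n$. Solutions of
$$
i\psi_t=H\psi,\qquad H=H_0+V,\qquad H_0=(-\Delta)^m,
$$
are compared with free solutions by means of the wave operators
$$
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}.
$$
Erdo\u{g}an and Green, \cite{EG1,EG2}, proved that $W_\pm$ are bounded on
$L^p(\R^n)$. Our purpose is to give a simpler proof.

Throughout, $\la x\ra=(1+|x|^2)^{1/2}$, $L^{2,s}=\la x\ra^{-s}L^2$,
$e_\xi(x)=e^{ix\cdot\xi}$ and $\mF f(\xi)=\widehat f(\xi)=\int fe_{-\xi}\,dx$.
The exponent conjugate to $q$ is $q'$, and $\les$ denotes inequality up to a
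constant. We set
$$
\|V\|_{q,\sigma}=\|\mF(\la\cdot\ra^\sigma V)\|_q,\qquad q_*=\frac{n-1}{n-2m}.
$$
This norm is nondecreasing in $\sigma$, since negative powers of $\la x\ra$ are
Fourier transforms of probability densities. We begin with small potentials.

\begin{theorem}\label{thm:small}
Suppose that
\begin{equation}\label{eq:qs}
1<q\le2,\qquad q<q_*,\qquad \sigma>\tfrac{n+1}q-(n-2m).
\end{equation}
There is $c=c(n,m,q,\sigma)>0$ such that $W_\pm$ are bounded on $L^p(\R^n)$,
$1\le p\le\infty$, for every real $V$ with $\|V\|_{q,\sigma}<c$.
\end{theorem}

Zero energy is called regular if $\psi=0$ is the only distributional solution of
$H\psi=0$ with $\la x\ra^{\frac n2-2m-\epsilon}\psi\in L^2$ for all
$\epsilon>0$. The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $V$ be real, and suppose that
\begin{enumerate}[i)]
\item $|V(x)|\les\la x\ra^{-\beta}$, with $\beta>n+2$ for odd $n$ and
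$\beta>n+3$ for even $n$;
\item if $n\ge4m-1$, then $\|V\|_{q,\sigma}<\infty$ for some $1\le q<q_*$ and
$\sigma>2/q_*$;
\item zero energy is regular, and no eigenvalue of $H$ is positive.
\end{enumerate}
Then $W_\pm$ are bounded on $L^p(\R^n)$ for every $1\le p\le\infty$.
\end{theorem}

In \cite[Theorems 1.2 and 1.3]{EG1}, odd dimensions require $\beta>n+3$ for
$1<p<\infty$ and $\beta>n+5$ for the endpoints. Even dimensions require
$\beta>n+4$, and there the endpoints were added in \cite{EG2}. The norm
conditions of \cite{EG1}, which involve a small $\delta>0$, are covered by the
following choices of $q$, with the weights $\sigma$ used there:
\begin{itemize}
\item $q=2$ if $n<4m-1$;
\item $q$ slightly less than $2$ if $n=4m-1$, since then
$\|V\|_{q,1+\delta}\les\|\la\cdot\ra^{1+\delta}V\|_{H^\delta}$;
\item $q=\frac{n-1-\delta}{n-2m}$ if $n>4m-1$.
\end{itemize}
The last exponent is the one used in the proof of \cite[Lemma 2.4]{EG1}. The
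statements in \cite{EG1,EG2} print $\frac{n-1-\delta}{n-2m-\delta}$ instead,
which is larger than $q_*$. This has to be read as a misprint: we show in the
appendix that both theorems fail for every $q>q_*$ when $n>4m-1$. With this
correction, our two theorems contain Theorems 1.1--1.3 of \cite{EG1} and the
endpoint bounds for $W_\pm$, $m>1$, of \cite{EG2}.

The $L^p$ theory of wave operators originates with Yajima, \cite{Y1,Y3,Y06}, for
$m=1$. Goldberg and Green, \cite{GG}, obtained the first higher order result,
following the weighted $L^2$ estimates of Feng, Soffer, Wu and Yao, \cite{FSWY}.
For threshold obstructions see \cite{EGL,CSWY,CMY}. The simplest earlier proof
that we know for $n>2m$ has three parts: a multilinear estimate for the Born
terms and a high energy kernel bound, both from \cite{EG1}, and the low energy
kernel bound of \cite{EG2}. The two kernel bounds come from oscillatory
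integrals, treated at low energy in four separate spatial regions. The extension
to fractional orders in \cite{EGGfrac} follows the same plan.

We estimate no kernel of the wave operator. One lemma shows that the first Born
term is bounded, and that each Born term is a superposition of Born terms of the
preceding order. The tail is then built from the first Born term, translations,
convolutions with $L^1$ functions and rank one operators. The identity
\eqref{eq:key} which accomplishes this is the main point of the paper.

Several ingredients are borrowed. Writing the first Born term in terms of
reflections and translations, and estimating it by the Hausdorff--Young
inequality, is due to Yajima, \cite{Y1}. The factorization \eqref{eq:factor},
the bound \eqref{eq:h}, and the use of iterated resolvents in
Lemma~\ref{lem:Gamma} follow \cite{EG1}. Our induction is in the spirit of the
algebras used by Beceanu, \cite{B}, and Beceanu and Schlag, \cite{BS}, for
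$-\Delta+V$ on $\R^3$. Superpositions of first Born terms were used for parts of
the low energy term when $m=1$, see \cite{Y3,FY}. Galtbayar and Yajima,
\cite{GY}, turn functions of the energy into Fourier multipliers and superpose
translates of one model operator, for $\Delta^2+V$ on $\R^4$ and $1<p<\infty$.
None of the estimates of these papers is assumed.

We do assume the classical $L^2$ scattering theory, see \cite{A,K} and
\cite[Chapter XIV]{H}, in the following form. Let $s>\frac12$ and $\lambda>0$.
The limit $\mR_0^+(\lambda^{2m})=(H_0-\lambda^{2m}-i0)^{-1}$ exists as an
operator from $L^{2,s}$ to $\la x\ra^{s}H^{2m}$, is continuous in $\lambda$, and
satisfies
\begin{equation}\label{eq:lap}
\|\mR_0^+(\lambda^{2m})\|_{L^{2,s}\to L^{2,-s}}\les\lambda^{1-2m},
\qquad\lambda\ge1,
\end{equation}
see also \cite{FSWY}. Suppose that $\la x\ra^\sigma V\in L^r$ with $\sigma>1$,
$r\ge2$ and $r>\frac n{2m}$. Then $H$ is self-adjoint on $H^{2m}$, the operators
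$W_\pm$ exist, and the positive eigenvalues of $H$ are discrete in $(0,\infty)$.
Away from them, $\mR_V^+(\lambda^{2m})=(H-\lambda^{2m}-i0)^{-1}$ exists in the
same sense, and $\mR_0^+-\mR_V^+=\mR_0^+V\mR_V^+=\mR_V^+V\mR_0^+$. If also
$V\in L^{2,s}$, one has the stationary formula
\begin{equation}\label{eq:stat}
W_-f=f-\frac1{(2\pi)^n}\int_{\R^n}\mR_V^+(|\xi|^{2m})Ve_\xi\,\widehat f(\xi)\,d\xi
\end{equation}
for $f$ in $\mD:=\{f:\widehat f\in C_c(\R^n\setminus\{0\})\}$, provided that
$|\xi|^{2m}$ avoids the eigenvalues on the support of $\widehat f$.

Fix a smooth $0\le\chi\le1$ equal to $1$ on $[0,\frac12]$ and to $0$ on
$[1,\infty)$, and let $\chi_N(s)=\chi(s/N)-\chi(Ns)$. It suffices to prove
$\|W_-f\|_p\les\|f\|_p$ for $f\in\mD$. Indeed, for $f\in L^2\cap L^p$ the
functions $\chi_N(\sqrt{-\Delta})(\mathbf 1_{|x|<N}f)\in\mD$ have $L^p$ norm
$\les\|f\|_p$ and tend to $f$ in $L^2$, so the bound passes to $f$ by Fatou's
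lemma. The extension to $L^\infty$ is the adjoint of $W_-^*:L^1\to L^1$, and
$W_+f=\overline{W_-\overline f}$.

Section~\ref{sec:Born} treats the Born terms and proves Theorem~\ref{thm:small}.
Section~\ref{sec:tail} treats the tail and proves Theorem~\ref{thm:main}, using
two lemmas that are established in Section~\ref{sec:tech}. The appendix is not
needed for either theorem.

\section{Born Series}\label{sec:Born}

Up to sign, the $J$th term obtained by expanding $\mR_V^+$ in \eqref{eq:stat} is
$$
W_J[V]f=\frac1{(2\pi)^n}\int_{\R^n}\big(\mR_0^+(|\xi|^{2m})V\big)^Je_\xi\,
\widehat f(\xi)\,d\xi,\qquad f\in\mD.
$$

\begin{theorem}\label{thm:Born}
Assume \eqref{eq:qs}, and let $V$ be either compactly supported or
$O(\la x\ra^{-n-1})$. For $J\ge1$, $1\le p\le\infty$ and $\xi\ne0$, we have
$$
\|W_J[V]f\|_p\le C^J\|V\|_{q,\sigma}^J\|f\|_p,\qquad
\big\|\big(\mR_0^+(|\xi|^{2m})V\big)^Je_\xi\big\|_\infty\le C^J\|V\|_{q,\sigma}^J,
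$$
where $C=C(n,m,q,\sigma)$.
\end{theorem}

Let $b=\frac{n-1}q-(n-2m)$. By \eqref{eq:qs} we have $b>0$, and we can fix
$0<\delta<\min(b,\frac12)$ so that
$$
\tau:=b+\delta+\tfrac2q<\sigma.
$$
Since $\frac nq-b-1\ge\frac1q\ge\frac12$, the numbers $b\pm\delta$ and
$b+1\pm\delta$ lie in $(0,\frac nq)$.

For $R\ge1$, let $X_R$ be the Banach space of functions $g$ supported in
$|x|\le R$ with norm $\|\widehat g\|_q<\infty$. Such functions are in $L^{q'}$,
hence in $L^2$. They satisfy Bernstein's inequalities
$\|\nabla\widehat g\|_q\les R\|\widehat g\|_q$ and
$\|\widehat g\|_\infty\les R^{n/q}\|\widehat g\|_q$. Using the second one on
$|k|<1/R$, for $g$ and for $x_jg$, we get
\begin{equation}\label{eq:Bern}
\big\||k|^{-\alpha}\big(|\widehat g|+R^{-1}|\nabla\widehat g|\big)\big\|_{L^q(dk)}
\les R^\alpha\|\widehat g\|_q,\qquad 0\le\alpha<\tfrac nq.
\end{equation}
Let $G_\xi g=e_{-\xi}\mR_0^+(|\xi|^{2m})(e_\xi g)$. Below,
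$d\nu=dt\,d\omega\,dy$ on $\R\times S^{n-1}\times\R^n$.

\begin{lemma}\label{lem:G}
For each $g\in X_R$ there is a function $L(t,\omega,y)$ such that
\begin{equation}\label{eq:G}
G_\xi g(x)=\int_{t>0}e^{-i\xi\cdot(y+2t\omega)}L(t-x\cdot\omega,\omega,y)\,d\nu
\end{equation}
for all $\xi\neq0$, and such that for all $R'\ge1$ and $U\in X_{R'}$,
\begin{align}
\int|L|\,d\nu&\les R^{\tau-\frac1q}\|\widehat g\|_q,\label{eq:L1}\\
\int\big\|U(x)L(t-x\cdot\omega,\omega,y)\big\|_{X_{R'}}\,d\nu
&\les R^{\tau-\frac1q}(R')^{\frac1q}\|\widehat g\|_q\|\widehat U\|_q.\label{eq:L2}
\end{align}
\end{lemma}

\begin{proof}
The operator $G_\xi$ is the Fourier multiplier with symbol
$(|\xi+k|^{2m}-|\xi|^{2m}-i0)^{-1}$. In polar coordinates $k=s\omega$,
\begin{equation}\label{eq:factor}
|\xi+k|^{2m}-|\xi|^{2m}=\frac{s^{2m-1}(s+2\omega\cdot\xi)}{p_\omega(\xi/s)},
\qquad
\frac1{p_\omega(\xi)}=\sum_{j=0}^{m-1}|\xi+\omega|^{2j}|\xi|^{2m-2-2j}.
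\end{equation}
The polynomial $1/p_\omega$ is comparable to $\la\xi\ra^{2m-2}$. Hence
$p_\omega$ and $\xi\cdot\nabla p_\omega$ obey the symbol bounds
$|\partial^\gamma p|\les\la\xi\ra^{-\delta-|\gamma|}$, uniformly in $\omega$.
The inverse Fourier transform of such a symbol is a function, smooth off the
origin, which is bounded by a multiple of
$w(y)=|y|^{-n}\min(|y|^\delta,|y|^{-\delta})\in L^1$, see \cite[VI.4]{S}. By
scaling, $p_\omega(\xi/s)=\int e^{-iy\cdot\xi}h(s,\omega,y)\,dy$, where
\begin{equation}\label{eq:h}
|h|+|s\partial_sh|\les s^nw(sy)\le(s^\delta+s^{-\delta})w(y).
\end{equation}
We define
$$
L(t,\omega,y)=\int_0^\infty e^{-its}u(s,\omega,y)\,ds,\qquad
u=i(2\pi)^{-n}s^{n-2m}\,\widehat g(s\omega)\,h(s,\omega,y).
$$
For $y\neq0$, the function $u$ vanishes at $s=0$ and decays rapidly as
$s\to\infty$. By \eqref{eq:h},
$$
|u|+\frac{|\partial_su|}R\les w(y)\,s^{\frac{n-1}q-b}(s^\delta+s^{-\delta})
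\Big(1+\frac1{Rs}\Big)\Big(|\widehat g|+\frac{|\nabla\widehat g|}R\Big)(s\omega).
$$
Let $\Lambda(\omega,y)=\|u\|_{L^q_s}+R^{-1}\|\partial_su\|_{L^q_s}$. H\"older's
inequality on the sphere and \eqref{eq:Bern} give
\begin{equation}\label{eq:Lambda}
\iint\Lambda\,d\omega\,dy\les R^{b+\delta}\|\widehat g\|_q.
\end{equation}

For fixed $\omega$ and $y$, the Fourier transform of
$U(x)L(t-x\cdot\omega,\omega,y)$ is
$$
Q(t,k)=\int_0^\infty e^{-its}u(s,\omega,y)\,\widehat U(k-s\omega)\,ds.
$$
Since $q\le q'$, the Minkowski and Hausdorff--Young inequalities yield
$$
\|Q\|_{L^{q'}_tL^q_k}\le\|Q\|_{L^q_kL^{q'}_t}\les\|u\|_{L^q_s}\|\widehat U\|_q.
$$
After one integration by parts in $s$, they also yield
$$
\|tQ\|_{L^{q'}_tL^q_k}\les\|\partial_su\|_{L^q_s}\|\widehat U\|_q
+\|u\|_{L^q_s}\|\nabla\widehat U\|_q\les RR'\Lambda\|\widehat U\|_q.
$$
We apply H\"older's inequality, with the first bound on $|t|<RR'$ and the second
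on $|t|>RR'$, to obtain
$\|Q\|_{L^1_tL^q_k}\les(RR')^{1/q}\Lambda\|\widehat U\|_q$. With
\eqref{eq:Lambda} this proves \eqref{eq:L2}. The same computation with $R'=1$,
and without $\widehat U$ and $k$, proves \eqref{eq:L1}.

To verify \eqref{eq:G}, first replace $\widehat g$ by
$\widehat g_N=\chi_N(|k|)\widehat g\in C_c^\infty(\R^n\setminus\{0\})$. Recall
that $(cP-i0)^{-1}=c^{-1}(P-i0)^{-1}$ for smooth real functions with $c>0$ and
$\nabla P\ne0$. Thus, as a distribution on $k\neq0$, the symbol of $G_\xi$ is
$$
s^{1-2m}p_\omega(\xi/s)\lim_{\epsilon\to0^+}
i\int_0^\infty e^{-it(s+2\omega\cdot\xi)-\epsilon t}\,dt.
$$
Fubini's theorem and dominated convergence now give \eqref{eq:G} for $g_N$ and
the corresponding $L_N\in L^1$. The functions $1-\chi_N$ and $s\chi_N'$ tend to
zero pointwise and boundedly. Hence $L_N\to L$ in $L^1$, by dominated
convergence in \eqref{eq:Lambda}. Likewise $\widehat g_N\to\widehat g$ in $H^1$,
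because $\widehat g/|k|\in L^2$. So $G_\xi g_N\to G_\xi g$ in $L^{2,-1}$, and
\eqref{eq:G} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Born}]
Given $V_j\in X_{R_j}$, let $a_\xi=G_\xi V_J\cdots G_\xi V_2G_\xi V_1$ and
$$
\Omega(V_1,\dots,V_J)f(x)=\frac1{(2\pi)^n}\int e^{ix\cdot\xi}a_\xi(x)
\widehat f(\xi)\,d\xi.
$$
We claim that both $\|a_\xi\|_\infty$ and the $L^p$ operator norm of $\Omega$ on
$\mD$ are at most
\begin{equation}\label{eq:multi}
C^JR_1^{-1/q}\prod_{j=1}^JR_j^\tau\|\widehat V_j\|_q.
\end{equation}
Take $L$ from Lemma~\ref{lem:G} with $g=V_1$. If $J=1$, then
$|a_\xi|\le\|L\|_1$. Inserting \eqref{eq:G} in $\Omega$ and shifting $t$ by
$x\cdot\omega$, we find
$$
|\Omega(V_1)f(x)|\le\int|L(t,\omega,y)|\,
\big|f\big(x-2(x\cdot\omega)\omega-y-2t\omega\big)\big|\,d\nu.
$$
Reflections and translations preserve $\|f\|_p$, so the claim is \eqref{eq:L1}.

If $J>1$, let $g_{t,\omega,y}(x)=V_2(x)L(t-x\cdot\omega,\omega,y)$. By
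Lemma~\ref{lem:G},
$$
V_2G_\xi V_1=\int_{t>0}e^{-i\xi\cdot(y+2t\omega)}g_{t,\omega,y}\,d\nu,
$$
with absolute convergence in $X_{R_2}$. By induction, the remaining factors of
$a_\xi$ map $X_{R_2}$ to $L^\infty$ uniformly in $\xi$, so they may be taken
inside the integral. Therefore
$$
\Omega(V_1,\dots,V_J)f=\int_{t>0}\Omega(g_{t,\omega,y},V_3,\dots,V_J)
\big[f(\cdot-y-2t\omega)\big]\,d\nu.
$$
Both parts of the claim now follow from the case $J-1$ and \eqref{eq:L2}.

Finally, write $V=\sum\phi_RV$ over $R=1,2,4,\dots$, where $\phi_1=\chi(|x|)$
and $\phi_R=\chi(|x|/R)-\chi(2|x|/R)$. By scaling,
$\|\mF(\phi_R\la\cdot\ra^{-\sigma})\|_1\les R^{-\sigma}$, and so
$$
\sum_RR^\tau\|\mF(\phi_RV)\|_q\les\sum_RR^{\tau-\sigma}\|V\|_{q,\sigma}
\les\|V\|_{q,\sigma}.
$$
The series for $V$ is finite, or else it converges in operator norm from
$L^{2,-s}$ to $L^{2,s}$ for $\frac n2<s<\frac{n+1}2$. As $e_\xi\in L^{2,-s}$, we
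may expand each factor $V$ and sum \eqref{eq:multi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We have $\la x\ra^\sigma V\in L^{q'}$ with $\sigma>1$, $q'\geq2$ and
$q'>\frac{n-1}{2m-1}>\frac n{2m}$, so the $L^2$ theory applies. First let $V$
have compact support and $C\|V\|_{q,\sigma}\le\frac12$. Then
$\psi=\sum_{J\ge0}(-\mR_0^+V)^Je_\xi$ converges in $L^\infty$ and solves
$e_\xi=\psi+\mR_0^+V\psi$. Away from eigenvalues, the resolvent identity gives
$\mR_V^+Ve_\xi=\mR_0^+V\psi=e_\xi-\psi$. By \eqref{eq:stat} and density in
$L^2$, we have $W_-=I+\sum_{J\ge1}(-1)^JW_J[V]$ on $\mD$. Hence
$\|W_-f\|_p\le2\|f\|_p$.

In general we apply this to $\chi(|x|/N)V$, whose norm is
$\les\|V\|_{q,\sigma}$. For $\widehat f\in C_c^\infty(\R^n\setminus\{0\})$,
nonstationary phase in $|x|\ll|t|$ gives
$\|Ve^{-itH_0}f\|_2\les\la t\ra^{-\sigma}$. The truncated Hamiltonians converge
to $H$ in the strong resolvent sense. By dominated convergence in
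$W_-f=f-i\int_{-\infty}^0e^{itH}Ve^{-itH_0}f\,dt$, their wave operators converge
strongly in $L^2$ to $W_-$. Fatou's lemma completes the proof.
\end{proof}

\section{The Tail: Low and High Energies}\label{sec:tail}

In this section and the next, $V$ is as in Theorem~\ref{thm:main}. Then
$\|V\|_{q,\sigma}<\infty$ for some pair satisfying \eqref{eq:qs}. If $n<4m-1$,
take $q=2$ and use $\beta>2m+\frac12$. If $n\geq4m-1$, we may assume
$\sigma\le2$ in ii). Then $\mF(\la\cdot\ra^\sigma V)$ is bounded, so $q$ may be
increased towards $q_*$, and $\frac{n+1}q-(n-2m)$ tends to $2/q_*<\sigma$. Thus
every $W_J[V]$ is bounded on $L^p$.

Write $V=vUv$ with $v=\la x\ra^{-\beta/2}$ and $U$ bounded, and let
$A(\lambda)=Uv\mR_0^+(\lambda^{2m})v$ on $L^2$. For $\lambda>0$, the resolvent
identities give $(1+A)^{-1}=1-Uv\mR_V^+v$ and
$\mR_V^+V=\mR_0^+v(1+A)^{-1}Uv$. Expanding the inverse in \eqref{eq:stat}, we
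obtain
$$
W_-=I+\sum_{J=1}^\ell(-1)^JW_J[V]-T,
$$
where
$$
Tf=\frac1{(2\pi)^n}\int\mR_0^+(|\xi|^{2m})\Gamma(|\xi|)e_\xi\,\widehat f(\xi)\,d\xi,
\qquad\Gamma=v(-A)^\ell(1+A)^{-1}Uv.
$$
Theorem~\ref{thm:main} is therefore reduced to the following.

\begin{prop}\label{prop:tail}
If $\ell$ is large, then $\|Tf\|_p\les\|f\|_p$ for $f\in\mD$ and
$1\le p\le\infty$.
\end{prop}

Let $d=\lfloor n/2\rfloor+1$, so that i) reads $\beta>2d+1$. Let
$D=\lambda\partial_\lambda$, $\theta_0=1$, and
$\theta_j(\lambda)=\min(1,\lambda^{1/2})$ for $j\ge1$. Since
$\theta_i\theta_j\le\theta_{i+j}$, these weights are compatible with the product
rule. We need two lemmas, whose proofs are in Section~\ref{sec:tech}.

\begin{lemma}\label{lem:Gamma}
Given $M$, for large $\ell$ the operator $\Gamma(\lambda)$ has a kernel which is
$C^d$ in $\lambda>0$ and satisfies
$$
|D^j\Gamma(\lambda)(z,y)|\les\theta_j(\lambda)\la\lambda\ra^{-M}
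\la z\ra^{-n-1}\la y\ra^{-n-1},\qquad0\le j\le d.
$$
\end{lemma}

\begin{lemma}\label{lem:mult}
If $\gamma\in C^d(0,\infty)$ and
$|D^j\gamma(\lambda)|\le\theta_j(\lambda)\la\lambda\ra^{-1}$ for $0\le j\le d$,
then $\|\mF^{-1}[\gamma(|\cdot|)]\|_{L^1(\R^n)}\les1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Let $\mu=1+|\xi|^{2m}$ and $B_j=\mF^{-1}(\mu^{-j})$. Each $B_j$ with $j\ge1$ is
in $L^1$, since $\mu^{-j}$ is a symbol of negative order. As $2mn-n>n$, the
function $B_n$ and its derivatives up to order $n$ are bounded and rapidly
decreasing. We expand $\mR_0^+(|\xi|^{2m})=(H_0+1-\mu-i0)^{-1}$ about
$(H_0+1)^{-1}$. In terms of convolution kernels, this gives
\begin{equation}\label{eq:key}
\mR_0^+(|\xi|^{2m})(x)=\sum_{j=0}^{n-1}\mu^jB_{j+1}(x)
+\mu^n\big[\mR_0^+(|\xi|^{2m})B_n\big](x).
\end{equation}
For $z\in\R^n$ and $0\le j\le2n$, define $f_{z,j}\in\mD$ by
$$
\widehat f_{z,j}(\xi)=\widehat f(\xi)\int_{\R^n}\mu^j\,\Gamma(|\xi|)(z,y)\,
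e^{iy\cdot\xi}\,dy.
$$
By the two lemmas, with $M=4mn+1$, the multiplier $\mu^j\Gamma(|\xi|)(z,y)$ has
norm $\les\la z\ra^{-n-1}\la y\ra^{-n-1}$ on $L^p$. The factor $e^{iy\cdot\xi}$
is a translation. Hence
\begin{equation}\label{eq:fz}
\|f_{z,j}\|_p\les\la z\ra^{-n-1}\|f\|_p.
\end{equation}
Substituting \eqref{eq:key} in the definition of $T$ and using Fubini's theorem,
\begin{equation}\label{eq:T}
Tf(x)=\sum_{j=0}^{n-1}\int B_{j+1}(x-z)f_{z,j}(0)\,dz+\int(Sf_{z,2n})(x-z)\,dz,
\end{equation}
where
$$
Sf=\frac1{(2\pi)^n}\int\big[\mR_0^+(|\xi|^{2m})B_n\big]\,\widehat B_n(\xi)
\widehat f(\xi)\,d\xi.
$$
For $j<n$ we have $f_{z,j}=B_n*f_{z,j+n}$ with $B_n\in L^{p'}$, so
$|f_{z,j}(0)|\les\la z\ra^{-n-1}\|f\|_p$. Young's inequality then bounds the
finite sum in \eqref{eq:T}.

By \eqref{eq:fz}, it only remains to bound $S$ on $L^p$. Let
$g_y(x)=B_n(x)B_n(y-x)$. Then
$B_n(x)\widehat B_n(\xi)=\int g_y(x)e_\xi(x)e^{-iy\cdot\xi}\,dy$, which means
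that
$$
Sf=\int_{\R^n}W_1[g_y]\big[f(\cdot-y)\big]\,dy.
$$
Since
$\|g_y\|_{q,\sigma}\les\|\la\cdot\ra^\sigma g_y\|_{H^n}\les\la y\ra^{-n-1}$,
Theorem~\ref{thm:Born} finishes the proof.
\end{proof}

\section{Proofs of the Technical Lemmas}\label{sec:tech}

A crude bound on the free kernel is enough for Lemma~\ref{lem:Gamma}. Recall
that $(-\Delta-z^2)^{-1}$, $\operatorname{Im}z>0$, has kernel
$|x|^{2-n}\Psi(z|x|)$, where
$\Psi(z)=\frac i4(\frac z{2\pi})^{\frac n2-1}H^{(1)}_{\frac n2-1}(z)$. By
partial fractions, with $\zeta_l=e^{i\pi l/m}$,
\begin{equation}\label{eq:split}
\mR_0^+(\lambda^{2m})(x)=|x|^{2m-n}\Phi(\lambda|x|),\qquad
\Phi(r)=\frac{r^{2-2m}}m\sum_{l=0}^{m-1}\zeta_l^2\Psi(\zeta_lr).
\end{equation}
In every dimension the expansions of the Hankel function,
\cite[Sections 9.1, 9.2]{AS}, give
$\Psi(z)=E_0(z^2)+z^{n-2}(E_1(z)+E_2(z)\log z)$ with entire functions $E_i$, and
$|\Psi^{(j)}(z)|\les|z|^{\frac{n-3}2}$ for $|z|\ge1$, $\operatorname{Im}z\ge0$.
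Since $\sum_l\zeta_l^{2+2j}=0$ for $0\le j\le m-2$, we get
$\Phi(r)=E_3(r)+r^{n-2m}E_4(r)\log r$ with $E_3,E_4$ entire. So $\Phi$ is
continuous at $0$, and $|(r\partial_r)^j\Phi|\les r^{1/2}$ for $r\le1$ and
$j\ge1$. For $r\ge1$ we have $|(r\partial_r)^j\Phi|\les r^{j+\frac{n+1}2-2m}$.
With $a=d+\frac{n+1}2-2m\ge2$, it follows that
\begin{equation}\label{eq:crude}
|D^j\mR_0^+(\lambda^{2m})(x)|\les\theta_j(\lambda)\la\lambda\ra^a
|x|^{2m-n}\la x\ra^a,\qquad0\le j\le d.
\end{equation}
At $\lambda=0$, formula \eqref{eq:split} defines a fundamental solution
$\mR_0^+(0)$ of $H_0$, and hence the operator $A(0)$.

\begin{proof}[Proof of Lemma~\ref{lem:Gamma}]
Let $\rho(x)=\la x\ra^{d-\frac{n-1}2}v(x)$ and
$\kappa(x)=|x|^{2m-n}\mathbf 1_{|x|<1}$. Because $\beta>2d+1$, we have
$\rho\in L^2\cap L^\infty$ and $v\rho\le\la x\ra^{-n-1}$. By \eqref{eq:crude},
\begin{equation}\label{eq:A}
|D^jA(\lambda)(x,y)|\les\theta_j\la\lambda\ra^a\rho(x)\big(1+\kappa(x-y)\big)\rho(y),
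\qquad0\le j\le d.
\end{equation}
In particular $\|D^jA\|_{2\to2}\les\theta_j\la\lambda\ra^a$. Deleting the set
$|x-y|<\epsilon$ changes these operators by $O(\epsilon^{2m}\la\lambda\ra^a)$ in
norm, and leaves kernels with a Hilbert--Schmidt majorant. Hence $A(\lambda)$ is
compact, and in operator norm it is continuous on $[0,\infty)$ and $C^d$ on
$(0,\infty)$.

Since $\rho^2\in L^1\cap L^\infty$, the $n$-fold composition of the kernel
$\rho(x)(1+\kappa(x-y))\rho(y)$ is $\les\rho(x)(1+\kappa^{*n}(x-y))\rho(y)$. The
convolution power $\kappa^{*n}$ is bounded, by Young's inequality and
$\kappa\in L^{n/(n-1)}$. Therefore
\begin{equation}\label{eq:An}
|D^j(A^n)(x,y)|\les\theta_j\la\lambda\ra^{na}\rho(x)\rho(y),\qquad0\le j\le d.
\end{equation}

Next we show that $(1+A)^{-1}$ is uniformly bounded. Suppose $g=-A(0)g$ in
$L^2$. Then $|g|\les\rho$ by \eqref{eq:An}, so $|vg|\les\la x\ra^{-n-1}$. The
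function $\psi=\mR_0^+(0)vg$ is therefore $O(\la x\ra^{2m-n})$, and
$H_0\psi=vg=-V\psi$. Zero energy is regular, so $\psi=0$ and $g=0$. By the
Fredholm alternative $1+A(0)$ is invertible. We already know invertibility for
$\lambda>0$, and $\|A\|_{2\to2}\les\la\lambda\ra^{-1}$ by \eqref{eq:lap}. The
uniform bound follows by continuity.

Let $Z=A^{\ell-2n}(1+A)^{-1}$. For $j\le d$, each term of $D^jZ$ is a product of
at most $d$ derivatives of $A$, some copies of $(1+A)^{-1}$, and at least
$\ell-2n-d$ copies of $A$. Hence
$$
\|D^jZ\|_{2\to2}\les\theta_j\la\lambda\ra^{da-(\ell-2n-d)}.
$$
The kernel of $\Gamma=(-1)^\ell vA^nZA^nUv$ is
$$
\Gamma(z,y)=(-1)^\ell v(z)U(y)v(y)\int A^n(z,x)\,\big[ZA^n(\cdot,y)\big](x)\,dx.
$$
By the product rule, \eqref{eq:An} and the Cauchy--Schwarz inequality,
$$
|D^j\Gamma(z,y)|\les\theta_j\la\lambda\ra^{(2n+d)(a+1)-\ell}\,(v\rho)(z)\,(v\rho)(y).
$$
It suffices to take $\ell\ge M+(2n+d)(a+1)$.
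\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
This is Bernstein's classical argument. The bound on $D\gamma$ shows that
$\gamma(0^+)$ exists and that $|\gamma(\lambda)-\gamma(0^+)|\les\lambda^{1/2}$.
After subtracting the Gaussian $\gamma(0^+)e^{-\lambda^2}$, we may assume
$|D^j\gamma|\les\min(\lambda^{1/2},\lambda^{-1})$ for $0\le j\le d$. Let
$\phi(\xi)=\chi(|\xi|)-\chi(2|\xi|)$. By scaling and $d>\frac n2$,
$$
\big\|\mF^{-1}[\phi(\xi/N)\gamma(|\xi|)]\big\|_1
\les\|\phi(\xi)\gamma(N|\xi|)\|_{H^d}\les\min(N^{1/2},N^{-1}).
$$
Now sum over $N\in2^{\mathbb Z}$.
\end{proof}

\appendix
\section{Failure for $q>q_*$}

We justify the correction made in the introduction. The potentials are
oscillating shells, as in the counterexamples of Goldberg and Visan, \cite{GV},
and of Erdo\u{g}an, Goldberg and Green, \cite{EGGcounter}, for H\"older classes.
Let $\mA=\{1\le|x|\le2\}$. Let $Y$ be the Banach space of real $V$ supported in
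$\mA$ with norm $\|V\|_\infty+\|\widehat V\|_q<\infty$. For each $\sigma$ we have
$\|V\|_{q,\sigma}\les\|V\|_Y$.

\begin{prop}
Let $n>4m-1$ and $q>q_*$, and let $p<\infty$ be large. There are arbitrarily
small $V\in Y$ which satisfy iii) of Theorem~\ref{thm:main} and for which
$W_\pm$ are unbounded on $L^p$.
\end{prop}

\begin{proof}
As $q>q_*$, we can fix $\alpha>0$ so that, for large $p$,
\begin{equation}\label{eq:alpha}
\tfrac{n-1}q-\tfrac{n-1}2<\alpha<\tfrac{n+1}2-2m-\tfrac{2n}p.
\end{equation}
An eigenfunction with positive eigenvalue $E$ satisfies $\psi=-\mR_0^+(E)V\psi$,
because $\epsilon(H_0-E-i\epsilon)^{-1}\psi\to0$. A zero energy solution
satisfies the same equation with $E=0$, because $\psi+\mR_0^+(0)V\psi$ is a
polynomial in $L^{2,-1}$. On $L^2(\mA)$, the norm of $\mR_0^+(\lambda^{2m})$ is
$\les\la\lambda\ra^{1-2m}$. Hence iii) holds on a small ball about $0$ in $Y$.
On this ball let $T_V=V(1+\mR_0^+V)^{-1}$, acting on $L^2(\mA)$. For $f\in\mD$
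and bounded, compactly supported $g$, \eqref{eq:stat} gives
$$
I(V):=\int(f-W_-f)g\,dx=\frac1{(2\pi)^n}\int_{\R^n}\int_{\mA}
(T_Ve_\xi)(\mR_0^+g)\,dx\,\widehat f(\xi)\,d\xi,
$$
with all resolvents at energy $|\xi|^{2m}$. This is continuous in $V$. Suppose
that $W_-$ is bounded on $L^p$ for every $V$ in the ball. By Baire's theorem,
$|I(V)|\les\|f\|_p\|g\|_{p'}$ uniformly for $V$ near some $V_0$.

Fix $0\ne\eta\in C_c^\infty(\R)$. The Fourier transform of $\eta^{(n)}$ is entire
and nonzero, so there is a real $\varphi\in C_c^\infty(1,2)$ with
$c_0:=\int\varphi(r)\widehat{\eta^{(n)}}(-2r)\,dr\ne0$. For large $\lambda$, let
$$
U(x)=\lambda^{-\alpha}\cos(2\lambda|x|)\varphi(|x|),\qquad
\widehat f(\xi)=|\xi|^{1-n}\eta^{(n)}(|\xi|-\lambda),
$$
and let $g$ be the indicator function of $|x|<\lambda^{-2}$, normalized in
$L^1$. Then $\|g\|_{p'}\les\lambda^{2n/p}$. Recall that
$$
j(r):=\int_{S^{n-1}}e^{ir\omega_1}d\omega=e^{ir}j_+(r)+e^{-ir}j_-(r),
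$$
where $j_\pm$ are symbols of order $\frac{1-n}2$ with
$j_\pm(r)=r^{\frac{1-n}2}(c_\pm+O(1/r))$, $c_\pm\neq0$. Integration by parts in
the radial variable gives, for every $N$,
$$
|\widehat U(k)|\les\lambda^{-\alpha}\la k\ra^{\frac{1-n}2}\la|k|-2\lambda\ra^{-N}.
$$
So $\|U\|_Y\to0$ as $\lambda\to\infty$, by \eqref{eq:alpha}. Also
$f(x)=(2\pi)^{-n}\int\eta^{(n)}(s-\lambda)j(s|x|)\,ds$. Integrating by parts $n$
times when $|x|\le1$, we get $|f(x)|\les(\lambda\la x\ra)^{\frac{1-n}2}$.
Consequently
\begin{equation}\label{eq:upper}
|I(V_0+U)-I(V_0)|\les\lambda^{\frac{1-n}2+\frac{2n}p}.
\end{equation}

On the other hand, at energy $s^{2m}$ with $s=\lambda+O(1)$,
$$
T_{V_0+U}-T_{V_0}=\big(1+(V_0+U)\mR_0^+\big)^{-1}U\big(1+\mR_0^+V_0\big)^{-1}
=U+O(\lambda^{-\alpha-1}).
$$
By \eqref{eq:split} and the asymptotics of the Hankel function, for
$r=|x|\in[1,2]$,
$$
\mR_0^+(s^{2m})g(x)=c\,\lambda^{\frac{n+1}2-2m}r^{\frac{1-n}2}
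\big(e^{isr}+O(\lambda^{-1})\big),\qquad c\ne0.
$$
Therefore $I(V_0+U)-I(V_0)$ is a fixed nonzero multiple of
$$
\lambda^{1-2m-\alpha}\Big[\iint\eta^{(n)}(s-\lambda)\big(c_+e^{2isr}+c_-\big)
\cos(2\lambda r)\varphi(r)\,ds\,dr+O(\lambda^{-1})\Big].
$$
The bracket tends to $c_+c_0/2\ne0$. In view of \eqref{eq:alpha}, this
contradicts \eqref{eq:upper}.
\end{proof}

\end{document}
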